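# A short proof of Chueshov's synchronization theorems for coupled second order evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chueshov proved that the global attractor of two coupled damped wave or plate equations approaches the diagonal as the coupling grows, and that identical equations synchronize exponentially at finite coupling. We give a self-contained proof of both theorems, including their assertions on dimension and regularity. It rests on two facts. In long time averages, the energy equals a weakly continuous functional. The difference of two solutions satisfies one elementary integral inequality. The proof also removes several hypotheses. In particular, the attractors converge in the energy space without any commutation assumption.

## 1. The theorem and its background

### Setting

Let $A$ be a positive self-adjoint operator with compact resolvent in a real separable Hilbert space $H$. Put $H^s=\operatorname{Dom}A^s$, $\bar H^s=H^s\times H^s$ and $\bar H=H\times H$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of both $H$ and $\bar H$. For $\nu_1,\nu_2>0$ consider

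$$
\begin{aligned}
u''+\nu_1Au+D_1u'+\alpha K(u'-v')+\kappa K(u-v)+B_1(u)&=0,\\
v''+\nu_2Av+D_2v'+\alpha K(v'-u')+\kappa K(v-u)+B_2(v)&=0,
\end{aligned}\tag{1}
$$

and the averaged equation

$$
w''+\tfrac12(\nu_1+\nu_2)Aw+\tfrac12(D_1+D_2)w'+\tfrac12\big(B_1(w)+B_2(w)\big)=0.\tag{2}
$$

For $U=(u,v)$ set

$$
\begin{aligned}
\mathcal AU&=(\nu_1Au,\nu_2Av),&\mathcal D_0U&=(D_1u,D_2v),\\
\mathcal KU&=(K(u-v),K(v-u)),&\mathcal B(U)&=(B_1(u),B_2(v)).
\end{aligned}
$$

Let $V=\bar H^{1/2}$, with $\|U\|_V=\|\mathcal A^{1/2}U\|$. It embeds compactly in $\bar H$. The phase space is $\mathcal H=V\times\bar H$. We always assume the following.

**(H1)** The operators $D_1,D_2,K:H^{1/2}\to H$ are bounded, symmetric and nonnegative. For some $\bar\alpha\ge0$ and $c_0>0$, we have $((\mathcal D_0+\bar\alpha\mathcal K)X,X)\ge c_0\|X\|^2$ on $V$.

**(H2)** The map $\mathcal B:V\to\bar H$ is Lipschitz on bounded sets and is the Fréchet derivative of a functional $\Pi:V\to\mathbb R$. For some $\theta\in(0,1]$ and $C_0\geq 0$,
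$$
\Pi(X)\ge-\tfrac14\|X\|_V^2-C_0,\qquad(\mathcal B(X),X)\ge-(1-\theta)\|X\|_V^2-C_0 .
$$

Some conclusions need one more hypothesis.

**(H3)** One of the following holds for $X,Y$ in each ball of $V$, with $C$ depending on the ball:

- *Subcritical case:* $\|\mathcal B(X)-\mathcal B(Y)\|\le C\|\mathcal A^\sigma(X-Y)\|$ for some $\sigma\in[0,\frac12)$.
- *Critical case:* $\Pi\in C^3(V)$ and $|\Pi'''(X)[X_1,X_2,X_3]|\le C\|X_1\|_V\|X_2\|_V\|X_3\|$.

Hypotheses (H1) and (H2) follow at once from Assumptions 2.1 and 3.4 of [3]. Hypothesis (H3) follows from the additional alternative imposed there, namely subcriticality or Assumption 3.7.

Let $\Lambda=[\bar\alpha,\infty)\times[0,\infty)$. For $p=(\alpha,\kappa)\in\Lambda$ put
$$
\mathcal D_p=\mathcal D_0+\alpha\mathcal K,\qquad a_p(X,\Phi)=(X,\Phi)_V+\kappa(X,\mathcal K\Phi),\qquad\mu_p=1+\frac{\alpha}{1+\kappa},
$$
$$
d_p(X)=(\mathcal D_pX,X),\qquad |(X,P)|_p^2=a_p(X,X)+\|P\|^2 .
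$$
The form $d_p$ is closable, since it comes from a nonnegative symmetric operator. We keep the same symbol for its closure. By (H1), $d_p(X)\ge c_0\|X\|^2$. Finally, $\operatorname{dist}(\Gamma,\Gamma')$ denotes the Hausdorff semidistance $\sup_{x\in\Gamma}\inf_{x'\in\Gamma'}\|x-x'\|$ in the indicated space.

**Theorem.** *Assume (H1) and (H2).*

**(a)** *For each $p\in\Lambda$, system (1) has a compact global attractor $\mathfrak A_p\subset\mathcal H$. Equation (2) has one too; let $\mathfrak A_\infty\subset\mathcal H$ be its copy on the diagonal $u=v$, $u'=v'$. There is $R$, independent of $p$, such that every complete trajectory in $\mathfrak A_p$ satisfies*
$$
\sup_{t\in\mathbb R}|(U,U')|_p^2+\int_{\mathbb R}d_p(U')\,dt\le R^2 .
$$

**(b)** *If $p_n\to p$ in $\Lambda$, then $\operatorname{dist}_{\mathcal H}(\mathfrak A_{p_n},\mathfrak A_p)\to0$.*

**(c)** *Suppose $(Kw,w)>0$ for $w\ne0$. If $p_n=(\alpha_n,\kappa_n)\in\Lambda$, $\kappa_n\to\infty$, and $\mu_{p_n}$ is bounded (for instance, if $\alpha_n$ is fixed), then $\operatorname{dist}_{\mathcal H}(\mathfrak A_{p_n},\mathfrak A_\infty)\to0$.*

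*Assume also (H3).*

**(d)** *Each $\mathfrak A_p$ has finite fractal dimension.*

**(e)** *Each $\mathfrak A_p$ lies in $\bar H^1\times\bar H^{1/2}$. Its complete trajectories satisfy $\sup_t|(U',U'')|_p\le R_1$, with $R_1$ independent of $p\in\Lambda$. The convergence in (c) holds in $\bar H^{1/2}\times\bar H^{1/2-\varepsilon}$ for every $\varepsilon\in(0,\frac12]$.*

**(f)** *Let $\nu_1=\nu_2=\nu$, $D_1=D_2$ and $B_1=B_2$, and put*
$$
s_\kappa=\inf\{\nu\|A^{1/2}w\|^2+\kappa(Kw,w):\ w\in H^{1/2},\ \|w\|=1\}.
$$
*There are $s_*,c>0$, independent of $p$, with the following property. If $s_\kappa\ge s_*$, then $\mathfrak A_p=\mathfrak A_\infty$, and every solution of (1) satisfies*
$$
\lim_{t\to\infty}\exp(ct/\mu_p)\big(\|u'-v'\|^2+\|A^{1/2}(u-v)\|^2\big)=0 .
$$
*In particular, the rate $c/(1+\alpha_*)$ serves for all $\alpha\le\alpha_*$.*

### Previous results

Synchronization at the level of attractors was studied by Hale [9] and, for Berger plates, by Naboka [13]. The general result is due to Chueshov [3]. His Theorem 3.12 corresponds to (a)–(e), and his Theorem 3.14 to (f). I know of no proof simpler than his. The subject is also treated in the monograph [6], whose text I have not been able to consult.

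The proof in [3] has the following parts.

- Uniform dissipativity comes from a perturbed energy and a case analysis in $(\alpha,\kappa)$.
- Compactness comes from a compensated compactness criterion [5, Theorem 3.26, Proposition 3.36].
- Quasi-stability comes from an observability inequality, a nonlinear estimate and an iteration [5, Lemma 3.23, Proposition 4.13, p. 100].
- Dimension and regularity come from abstract quasi-stability theory [4, Theorems 3.4.18, 3.4.19].
- Regularity is combined with the Kapitansky–Kostin theorem for (b), and with the Aubin–Lions theorem for the limit $\kappa\to\infty$.
- A further Lyapunov functional gives (f).

### What is new

We use none of these results. One short compactness lemma (Lemma 4) gives existence, upper semicontinuity and the large coupling limit together, with no regularity theory. One inequality (Lemma 5) gives (d), (e) and (f). The only outside tools are textbook functional analysis and linear semigroup theory.

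The statement also improves on [3] in four ways.

1. Convergence in the energy space as $\kappa\to\infty$ was proved there when $\nu_1=\nu_2$ and $K$ commutes with $A$. Otherwise it was obtained in $\bar H^{1/2-\varepsilon}\times\bar H^{1/2-\varepsilon}$. We need neither condition.
2. Parts (b) and (c) do not need (H3).
3. The constants $R_1$ and $s_*$ do not depend on $\alpha$. In [3] they are uniform for $\alpha\le\beta(1+\kappa)$ and $\alpha\le\alpha_*$ respectively.
4. We do not assume the compactness condition [3, Assumption 3.1(ii)], weak continuity of $B_i$, or a bound on $\Pi''$.

The ingredients have predecessors. Lemma 4 is a variant of Ball's energy method [2]. It uses time averaging as in Khanmamedov [11] and limits of complete trajectories as in Hale and Raugel [10]. The functional in Lemma 5 modifies the one that [3] uses for identical subsystems, by inserting a relative potential in the manner of Dafermos [7]. The use of the finite dissipation integral is classical [1, 5]. The covering argument for (d) is the usual one; compare [5, 8, 12].

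### A misprint in the original statement

Theorem 3.12 of [3] prints $\alpha\int\|U'\|^2$ where (a) has $\int d_p(U')$. The latter is what appears in [3, Theorem 3.6], from which the bound is taken. Part (a) implies the printed bound for bounded $\alpha$, but the printed bound is false uniformly in $\alpha$.

To see this, let $A\varphi=\lambda\varphi$ with $\|\varphi\|=1$. Take $\nu_i=1$, $D_i=K=I$ and $B_i(w)=(\|w\|^2-2\lambda)w$. All hypotheses of [3] hold. The pair $u=v=x(t)\varphi$ solves (1) for every $p$ whenever $x''+x'-\lambda x+x^3=0$. An unstable orbit of the saddle $x=0$ is nonconstant and bounded on $\mathbb R$. It therefore lies in every $\mathfrak A_p$, and along it $\alpha\int\|U'\|^2\to\infty$ as $\alpha\to\infty$.

## 2. Solutions and two identities

This section is standard and is included for completeness.

We treat (2) as the case $p=\infty$. Let $V_\infty$ and $H_\infty$ be the diagonals of $V$ and $\bar H$. Put $a_\infty=(\cdot,\cdot)_V$, $\mathcal D_\infty=\mathcal D_0$ and $\mu_\infty=1$, and define $d_\infty$ and $|\cdot|_\infty$ as before. For $p\in\Lambda$ put $V_p=V$ and $H_p=\bar H$. In all cases let $W_p\subset H_p$ be the completion of $V_p$ in the norm $d_p^{1/2}$.

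**From now on $p\in\Lambda\cup\{\infty\}$, and constants are independent of $p$ unless stated otherwise.**

Given $G\in L^\infty_{\rm loc}(\bar H)$, consider functions $U$ with $y=(U,U')\in L^\infty_{\rm loc}(V_p\times H_p)$ such that, in the sense of distributions,
$$
\frac d{dt}(U',\Phi)+(U',\mathcal D_p\Phi)+a_p(U,\Phi)+(G,\Phi)=0\qquad\text{for all }\Phi\in V_p.\tag{3}
$$
Such a $y$ is weakly continuous, so initial values make sense. A *$p$-solution* is a solution of (3) with $G=\mathcal B(U)$. This is (1) when $p\in\Lambda$, and it is (2), with $U=(w,w)$, when $p=\infty$.

**Lemma 1.** *For given $G$ and $y(0)\in V_p\times H_p$, problem (3) has exactly one solution on $[0,T]$. It satisfies $y\in C([0,T];\mathcal H)$, $U'\in L^2(0,T;W_p)$, and, in integrated form,*
$$
\frac12\frac d{dt}|y|_p^2+d_p(U')+(G,U')=0,\tag{4}
$$
$$
\frac d{dt}\Big[(U',U)+\frac12d_p(U)\Big]+a_p(U,U)+(G,U)=\|U'\|^2.\tag{5}
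$$

*Proof.* We may compose $\mathcal D_p$ and $G$ with the orthogonal projection onto $H_p$. Let $L$ be the self-adjoint operator of the form $a_p$ in $H_p$. The operator $\mathbb L(X,P)=(P,-LX-\mathcal D_pP)$, with dense domain $\operatorname{Dom}L\times V_p$, is dissipative for $|\cdot|_p$. The equation $(I-\mathbb L)(X,P)=(f,g)$ reduces to
$$
(I+\mathcal D_p+L)X=g+f+\mathcal D_pf .
$$
Lax–Milgram gives a solution $X\in V_p$, and then $LX\in H_p$. By the Lumer–Phillips theorem, $\mathbb L$ generates a contraction semigroup.

If $y(0)\in\operatorname{Dom}\mathbb L$ and $G\in C^1$, Duhamel's formula gives a classical solution [14, §4.2]. Multiplying the equation by $U'$ and by $U$ gives (4) and (5). For general data, approximate $y(0)$ in $\mathcal H$ and $G$ in $L^1(H_p)$. The solutions converge in $C([0,T];\mathcal H)$. By (4) applied to their differences, the velocities converge in $L^2(W_p)$. So (3)–(5) pass to the limit.

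For uniqueness, let $G=0$ and $y(0)=0$. Then $Y(t)=\int_0^t(t-\tau)U(\tau)\,d\tau$ solves the same problem and lies in $C^1(V_p)\cap C^2(H_p)$. Testing with $Y'$ gives $Y=0$. ∎

The contraction principle in Duhamel's formula now gives unique local $p$-solutions, depending continuously on the data. The formula
$$
\Pi(X)-\Pi(Y)=\int_0^1\big(\mathcal B(Y+\tau(X-Y)),X-Y\big)\,d\tau\tag{6}
$$
shows that $\frac d{dt}\Pi(U)=(\mathcal B(U),U')$ whenever $U\in C(V)\cap C^1(\bar H)$. By (4) and (H2), the energy $\mathcal E=\frac12|y|_p^2+\Pi(U)$ therefore satisfies
$$
\mathcal E(t)+\int_s^td_p(U')=\mathcal E(s),\qquad\mathcal E\ge\tfrac14|y|_p^2-C_0.\tag{7}
$$
Hence $p$-solutions are global and define a continuous semigroup $S_t$. The generalized solutions of [3] satisfy (3), so they coincide with ours.

## 3. Averaging the energy: proof of (a)–(c)

Put $F(X)=\Pi(X)-\frac12(\mathcal B(X),X)$. We show that $\mathcal E$ and $F(U)$ have the same long time averages, and that $F$ is weakly continuous.

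**Lemma 2.** *For each $E$ there is $C_E>0$ such that every $p$-solution with $\mathcal E(s)\le E$ satisfies*
$$
\Big|\int_s^t\big(\mathcal E-F(U)\big)\Big|\le C_E\,\mu_p\qquad\text{for all }t\ge s.\tag{8}
$$
*Moreover, $\mathcal E(t)\le E_*$ for $t\ge s+2C_E\mu_p$, where $E_*$ depends on neither $E$ nor $p$.*

*Proof.* By (5),
$$
2\big(\mathcal E-F(U)\big)=|y|_p^2+(\mathcal B(U),U)=2\|U'\|^2-\frac d{dt}\Big[(U',U)+\frac12d_p(U)\Big].
$$
By (7), both $|y|_p$ and $\int_s^\infty\|U'\|^2$ are bounded in terms of $E$. Since $(1+\kappa)(\mathcal KX,X)\le Ca_p(X,X)$, we also have
$$
d_p(X)\le C\mu_p\,a_p(X,X).\tag{9}
$$
This proves (8).

By (H2), $2(\mathcal E-F(U))\ge\theta|y|_p^2-C_0$. So (8) forces $\theta|y|_p^2\le C_0+1$ at some time in $[s,s+2C_E\mu_p]$. At that time $\mathcal E$ is at most a fixed constant $E_*$, because $\Pi$ is bounded on balls. Since $\mathcal E$ is nonincreasing, the bound persists. ∎

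In particular, every $p$-solution that is defined and bounded on $\mathbb R$ has $\mathcal E\le E_*$ at all times.

**Lemma 3.** *If $X_n\rightharpoonup X$ in $V$, then $\Pi(X_n)\to\Pi(X)$, $\mathcal B(X_n)\rightharpoonup\mathcal B(X)$ in $\bar H$, and $F(X_n)\to F(X)$.*

*Proof.* We have $X_n\to X$ in $\bar H$, so (6) gives the first claim. Fix $\Phi\in V$. By (6) and the Lipschitz property,
$$
(\mathcal B(Y),\Phi)=h^{-1}\big(\Pi(Y+h\Phi)-\Pi(Y)\big)+O(h)\qquad(h\downarrow 0),
$$
uniformly for $Y$ in a ball. Apply this to $X_n$ and $X$, let $n\to\infty$, and then let $h\to0$. We get $(\mathcal B(X_n),\Phi)\to(\mathcal B(X),\Phi)$. As $\mathcal B(X_n)$ is bounded in $\bar H$, the second claim follows. The third follows from the first two and $X_n\to X$ in $\bar H$. ∎

Write $p_n\to p$ in any of three situations: $p_n$ converges to $p$ in $\Lambda$; $p=\infty$ and the hypotheses of (c) hold; or $p_n=p=\infty$ for all $n$. In each situation $\mu_{p_n}$ is bounded, $V_p\subset V_{p_n}$, and for every $\Phi\in V_p$,
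$$
\mathcal D_{p_n}\Phi\to\mathcal D_p\Phi\ \text{ in }\bar H,\qquad a_{p_n}(\cdot,\Phi)\to a_p(\cdot,\Phi)\ \text{ in }V^*.\tag{10}
$$
For $p=\infty$ these sequences are constant, because $\mathcal K\Phi=0$.

**Lemma 4 (compactness).** *Let $p_n\to p$ and $t_n\to\infty$. Let $U_n$ be a $p_n$-solution on $[-t_n,\infty)$ with energy $\mathcal E_n\le E_*$, and put $y_n=(U_n,U_n')$. Then a subsequence of $y_n(0)$ converges in $\mathcal H$ to $y(0)$, where $y=(U,U')$ and $U$ is a bounded $p$-solution on $\mathbb R$.*

*Proof.* **The weak limit.** By (7), $|y_n|_{p_n}\le C$. By Arzelà–Ascoli, along a subsequence $U_n\to U$ in $C_{\rm loc}(\mathbb R;\bar H)$. Hence $U_n(t)\rightharpoonup U(t)$ in $V$ for every $t$, and $U_n'\rightharpoonup U'$ in $L^2_{\rm loc}(\bar H)$. In situation (c) we have $(K(u_n-v_n),u_n-v_n)\le C/\kappa_n$, so $u=v$. Thus in every situation $y\in L^\infty(\mathbb R;V_p\times H_p)$. By (10) and Lemma 3 we may pass to the limit in (3). So $U$ is a bounded $p$-solution. Let $\mathcal E$ be its energy.

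For $\Phi\in V_p$, equation (3) shows that the functions $(U_n',\Phi)$ are uniformly Lipschitz. They therefore converge to $(U',\Phi)$ at every time. By density, this convergence holds for all $\Phi\in H_p$. Expanding the square and using (10) and Lemma 3, we obtain
$$
\tfrac12|y_n(0)-y(0)|_{p_n}^2=\mathcal E_n(0)-\mathcal E(0)+o(1).
$$
Pass to a subsequence along which this quantity tends to some $\delta\ge0$. Since $|\cdot|_{p_n}$ dominates the norm of $\mathcal H$, it suffices to show that $\delta=0$.

**The energy defect persists backward in time.** Fix $t<0$ and a step function $\Phi$ with values in $V_p$. From $d_{p_n}(U_n'-\Phi)\ge0$ and (10),
$$
\liminf_n\int_t^0d_{p_n}(U_n')\ge\int_t^0\big[2(U',\mathcal D_p\Phi)-d_p(\Phi)\big]=\int_t^0\big[d_p(U')-d_p(U'-\Phi)\big].
$$
Such $\Phi$ are dense in $L^2(t,0;W_p)$, so the left side is at least $\int_t^0d_p(U')$. The energy equality (7), for $U_n$ and for $U$, now gives
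$$
\liminf_n\mathcal E_n(t)\ge\mathcal E(t)+\delta\qquad\text{for all }t<0 .
$$

**Averaging.** By Lemma 3, $F(U_n(t))\to F(U(t))$. The functions $\mathcal E_n-F(U_n)$ are uniformly bounded, so Fatou's lemma and (8) give
$$
T\delta\le\liminf_n\int_{-T}^0\big(\mathcal E_n-F(U_n)\big)-\int_{-T}^0\big(\mathcal E-F(U)\big)\le C_{E_*}\big(\sup_n\mu_{p_n}+\mu_p\big)
$$
for every $T>0$. Hence $\delta=0$. ∎

**Proof of (a)–(c).** Define $\mathfrak A_p$ as the set of values $y(0)$ of bounded $p$-solutions on $\mathbb R$. Then $S_t\mathfrak A_p=\mathfrak A_p$. These solutions have $\mathcal E\le E_*$, so (7) gives the bound in (a).

By Lemma 4, if $p_n\to p$, then every sequence of points $x_n\in\mathfrak A_{p_n}$ has a subsequence converging to a point of $\mathfrak A_p$. With $p_n=p$, this shows that $\mathfrak A_p$ is compact. With general $p_n$, it proves (b) and (c).

Finally, let $x_n$ be bounded in $V_p\times H_p$ and let $\tau_n\to\infty$. By Lemma 2, the solutions starting at $x_n$ have energy at most $E_*$ after a common time. Shift them by $\tau_n$ and apply Lemma 4 with $p_n=p$. A subsequence of $S_{\tau_n}x_n$ then converges to a point of $\mathfrak A_p$. So $\mathfrak A_p$ is nonempty and attracts bounded sets. It is the global attractor. ∎

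## 4. One inequality for differences: proof of (d)–(f)

Assume (H3) from now on.

**Lemma 5.** *There is $C_*\ge1$ with the following property. Let $U,\tilde U$ be $p$-solutions on $[s,t]$ with energies at most $E_*$. Put $Z=U-\tilde U$, $e=|(Z,Z')|_p^2$ and $M=C_*\mu_p$. Then*
$$
e(t)+\int_s^te\le M\,e(s)+C_*\int_s^t\|Z\|^2.\tag{11}
$$

*Proof.* The function $Z$ solves (3) with $G=\mathcal B(U)-\mathcal B(\tilde U)$, and $\|G\|\le C\sqrt e$. We first find a $C^1$ function $Q(t)$ such that, for every $\varepsilon>0$,
$$
|Q|\le C\sqrt e\,\|Z\|,\qquad|Q'-(G,Z')|\le\varepsilon e+C_\varepsilon\big(\|\tilde U'\|^2e+\|Z\|^2\big).\tag{12}
$$

In the subcritical case take $Q=0$. Interpolation gives $|(G,Z')|\le C e^{1/2+\sigma}\|Z\|^{1-2\sigma}$, and Young's inequality gives (12).

In the critical case take the relative potential
$$
Q=\Pi(U)-\Pi(\tilde U)-(\mathcal B(\tilde U),Z).
$$
The first bound in (12) follows from (6). Since $\mathcal B$ is Lipschitz on balls, $|\Pi''(X)[X_1,X_2]|\le C\|X_1\|_V\|X_2\|$. Hence $\Pi''(X)[X_1,X_2]=(\mathcal B'(X)X_1,X_2)$ for a bounded symmetric operator $\mathcal B'(X):V\to\bar H$. By (H3), the map $\mathcal B'$ is Lipschitz on balls in the operator norm. By symmetry,
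$$
(\mathcal B(X)-\mathcal B(Y),\Phi)=\int_0^1\big(\mathcal B'(Y+\tau(X-Y))\Phi,\,X-Y\big)\,d\tau .
$$
Taking difference quotients, and using only $\tilde U,Z\in C(V)\cap C^1(\bar H)$, we get
$$
\frac d{dt}(\mathcal B(\tilde U),Z)=(\mathcal B'(\tilde U)Z,\tilde U')+(\mathcal B(\tilde U),Z').
$$
Therefore
$$
Q'-(G,Z')=\big(G-\mathcal B'(\tilde U)Z,\ \tilde U'\big).
$$
By Taylor's formula, the right side is at most $Ce\|\tilde U'\|$ in absolute value. This proves (12).

Now let $\gamma=c_0/2$ and
$$
\Psi=\tfrac12e+Q+\gamma\big[(Z',Z)+\tfrac12d_p(Z)\big]+N\|Z\|^2 .
$$
By (12) and (9), we can fix $N$, independent of $p$, so that $\frac14e\le\Psi\le C\mu_pe$. By (4), (5) and $d_p(Z')\ge2\gamma\|Z'\|^2$,
$$
\Psi'\le-\gamma e+\big[Q'-(G,Z')\big]-\gamma(G,Z)+2N(Z',Z).
$$
The last two terms are at most $C\sqrt e\,\|Z\|$. So (12) and Young's inequality give
$$
\Psi'+\tfrac\gamma2e\le C\|\tilde U'\|^2\Psi+C\|Z\|^2 .
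$$
Multiply this inequality at time $\tau$ by $\exp\big(-C\int_s^\tau\|\tilde U'\|^2\big)$. By (7), this factor lies between a fixed positive constant and $1$. Integration over $[s,t]$ gives (11). ∎

We apply (11) to a solution and its time shift, to a solution and its mirror image, and to two solutions on the attractor.

**Proof of (e).** Let $U$ be a bounded $p$-solution on $\mathbb R$, and let $\tilde U=U(\cdot+h)$. By (a),
$$
\int_{\mathbb R}\|Z\|^2\le h^2\int_{\mathbb R}\|U'\|^2\le h^2R^2/c_0 .
$$
Since $e$ is bounded, (11) shows that $e\in L^1(\mathbb R)$. So $e(s_k)\to0$ along some sequence $s_k\to-\infty$. Taking $s=s_k$ in (11) removes the only term whose constant depends on $p$, and leaves
$$
|y(t+h)-y(t)|_p^2\le R_1^2h^2,\qquad R_1^2=C_*R^2/c_0 .
$$
By (3), $y$ is $C^1$ with values in $H_p\times V_p^*$. Weak compactness of the difference quotients now gives $y'(t)\in V_p\times H_p$ and $|y'(t)|_p\le R_1$ for every $t$. In the equation, every term other than the one containing $A$ is thus $H$-valued. Hence $U(t)\in\bar H^1$.

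In particular, the velocities on all the attractors, including $\mathfrak A_\infty$, are bounded in $V$ by $R_1$. Apply
$$
\|\mathcal A^{1/2-\varepsilon}P\|\le\|P\|_V^{1-2\varepsilon}\|P\|^{2\varepsilon}
$$
to differences of velocities. This upgrades (c) to convergence in $\bar H^{1/2}\times\bar H^{1/2-\varepsilon}$. ∎

**Proof of (f).** For identical subsystems, if $U=(u,v)$ is a solution, then $\tilde U=(v,u)$ is a solution with the same energy. Here $Z=(w,-w)$ with $w=u-v$, so
$$
e=2\|w'\|^2+2\nu\|A^{1/2}w\|^2+4\kappa(Kw,w)\ge s_\kappa\|Z\|^2 .
$$
Let $s_\kappa\ge s_*:=2C_*$. By Lemma 2, choose $t_0$ with $\mathcal E(t_0)\le E_*$. Then (11) gives
$$
e(t)+\tfrac12\int_s^te\le Me(s)\qquad(t\ge s\ge t_0).
$$
So $J(s)=\int_s^\infty e$ satisfies $J\le2Me=-2MJ'$. For $t\ge t_0+1$ it follows that
$$
e(t)\le M\int_{t-1}^te\le MJ(t-1)\le2M^2e(t_0)\exp\Big(-\frac{t-1-t_0}{2M}\Big).
$$
This proves the decay, with $c=1/(4C_*)$.

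For a trajectory in $\mathfrak A_p$ we may let $t_0\to-\infty$, which gives $u\equiv v$. The diagonal solutions of (1) are exactly the diagonal copies of solutions of (2). Hence $\mathfrak A_p=\mathfrak A_\infty$. ∎

**Proof of (d).** Here constants may depend on $p$, and distances in $\mathfrak A_p$ are measured by $|\cdot|_p$. Take two solutions in $\mathfrak A_p$ and put $T=8M^2$. Integrate (11), with $t=T$, over $s\in[0,T]$. Then bound $\int_0^Te$ by (11) again. This gives
$$
Te(T)\le M^2e(0)+C_*(M+T)\int_0^T\|Z\|^2,
$$
and hence
$$
e(T)\le\tfrac18e(0)+C_1\max_{[0,T]}\|Z\|^2.\tag{13}
$$
Also $e\le C_2e(0)$ on $[0,T]$, by (11) and Gronwall's lemma.

Consider the functions $Z\in C([0,T];V)\cap C^1([0,T];\bar H)$ with $|(Z,Z')|_p^2\le C_2$ on $[0,T]$. By Arzelà–Ascoli they form a precompact subset of $C([0,T];\bar H)$. Partition it into finitely many pieces, say $m$, each of diameter at most $(8C_1)^{-1/2}$ in that space.

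Let $\Gamma\subset\mathfrak A_p$ be nonempty with diameter at most $\rho$, where $\rho>0$. Fix a solution $U_0$ starting in $\Gamma$. Sort the solutions $U$ starting in $\Gamma$ by the piece that contains $(U-U_0)/\rho$. For two solutions in the same class, (13) gives $e(T)\le\rho^2/8+\rho^2/8$. Thus $S_T\Gamma$ is a union of at most $m$ sets of diameter at most $\rho/2$.

By induction, $\mathfrak A_p=S_{kT}\mathfrak A_p$ is a union of at most $m^k$ sets of diameter at most $2^{-k}\operatorname{diam}\mathfrak A_p$. Its fractal dimension is therefore at most $\log_2m$. ∎
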